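\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[A short proof of GWP for NLH with infinitely many particles]{A short proof of global well-posedness for the Hartree equation with infinitely many particles and singular interaction}
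\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama and Hong proved that the three-dimensional Hartree equation is globally well-posed for data of finite relative entropy with respect to a homogeneous steady state, when the interaction is a finite measure with non-negative Fourier transform. We give a short proof of their theorem. An elementary matrix inequality shows that the relative entropy controls one derivative on each side of the perturbation in the Hilbert--Schmidt norm. Existence then follows from a Galerkin scheme, uniqueness from the one-particle Strichartz estimates, and conservation of the free energy from uniqueness. The proof needs no additional decay of the steady state, and it applies in dimensions one and two as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hartree equation at positive density}

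In mean-field theory, a quantum gas in $\R^d$ is described by an operator $0\le\ga\le1$ on $L^2(\R^d)$ which evolves according to the nonlinear Hartree equation (NLH)
\begin{equation}\label{NLH}
i\partial_t\ga=[-\Delta+w*\rho_\ga,\ga].
\end{equation}
Here $w$ is the pair interaction and $\rho_\ga(x)=\ga(x,x)$ is the density. A Fourier multiplier $\ga_f=f(-\Delta)$ with a non-negative integrable symbol has the constant density
$$\rho_f=(2\pi)^{-d}\int_{\R^d}f(|\xi|^2)\,d\xi,$$
so it is a steady state, and it contains infinitely many particles if $\rho_f>0$. The Fermi, Bose and Boltzmann gases are the basic examples.

The study of large perturbations of $\ga_f$ was begun by Lewin and Sabin \cite{LS15}. For $w\in L^1\cap L^\infty$ with $\widehat w\ge0$, they constructed global solutions at zero temperature for $d\ge2$ and at positive temperature for $d\le3$. At positive temperature and for $d=3$, they also require $\nabla w\in L^1\cap L^\infty$. Chen, Hong and Pavlovi\'c \cite{CHP} treated $w=\delta$ at zero temperature. For the same interaction, de Suzzoni \cite{dS} obtained global solutions when $\ga_f$ has finite kinetic energy density and a square root of $\ga$ is an $H^1$ Hilbert--Schmidt perturbation of $\ga_f^{1/2}$. Finally, Hadama and Hong \cite{HH} reached all finite measures $w$ with $\widehat w\geq 0$ and all data of finite relative entropy, at positive temperature in dimension three. For the scattering of small perturbations, see \cite{LS14b,BHS} and the references there.

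\subsection{Statement of the main result}

The purpose of this article is to give a simpler proof of the main theorem of \cite{HH}. Throughout, $d\in\{1,2,3\}$. The steady states are those of \cite{LS15,HH}.

\begin{definition}[Admissible entropy]\label{def:adm}
A continuous function $S:[0,1]\to\R^+$, differentiable on $(0,1)$, is \emph{admissible} if
\begin{enumerate}
\item $-S'$ is a non-constant operator monotone function on $(0,1)$;
\item $S'(0^+)=+\infty$ and $S'(1^-)\le0$;
\item $(S')_+\in L^{d/2}(0,1)$.
\end{enumerate}
\end{definition}

We fix such an $S$ and put $f=(S')^{-1}$ and $\ga_f=f(-\Delta)$. By the layer cake formula, condition (3) says exactly that $\rho_f<\infty$. The \emph{relative entropy} is formally
$$\CH(\ga|\ga_f)=\Tr\big(S(\ga_f)+S'(\ga_f)(\ga-\ga_f)-S(\ga)\big)\in[0,\infty];$$
its definition is recalled in Section \ref{sec:general}. The \emph{free energy space} is
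$$\CK_f=\big\{\ga=\ga^*:\ 0\le\ga\le1,\ \CH(\ga|\ga_f)<\infty\big\}.$$
We will see that $\rho_{\ga-\ga_f}\in L^2$ for $\ga\in\CK_f$. Hence, for a finite real measure $w$, the \emph{relative free energy}
$$\CF_f(\ga|\ga_f)=\CH(\ga|\ga_f)+\CD(\rho_{\ga-\ga_f}),\qquad \CD(\rho)=\frac12\int_{\R^d}(w*\rho)\rho\,dx,$$
is finite on $\CK_f$. The constant $w*\rho_f$ drops out of the commutator in \eqref{NLH}, which leads to the usual weak formulation. Inner products are antilinear in the first slot.

\begin{definition}[Solution]\label{def:sol}
A map $\ga$ from an interval to $\CK_f$ is a \emph{solution} of \eqref{NLH} if $\CH(\ga(t)|\ga_f)$ is locally bounded and, for every $\phi\in H^2(\R^d)$, the function $\langle\phi,\ga(t)\phi\rangle$ is locally absolutely continuous with
\begin{equation}\label{weak}
\frac{d}{dt}\langle\phi,\ga\phi\rangle=2\im\big\langle(-\Delta+V)\phi,\ga\phi\big\rangle,\qquad V=w*\rho_{\ga-\ga_f}.
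\end{equation}
\end{definition}

Let $\La=(1-\Delta)^{1/2}$, and let $\CX^\alpha$ be the Hilbert space of operators with norm
$$\|Q\|_{\CX^\alpha}=\|\La^\alpha Q\La^\alpha\|_{\FS^2},$$
where $\FS^p$ denotes the Schatten class.

\begin{theorem}\label{main}
Let $d\in\{1,2,3\}$, let $S$ be admissible, and let $w$ be a finite real measure on $\R^d$ with $\widehat w\ge0$. For every $\ga_0\in\CK_f$, the equation \eqref{NLH} has a unique solution $\ga:\R\to\CK_f$ with $\ga(0)=\ga_0$. It satisfies
$$\CF_f(\ga(t)|\ga_f)=\CF_f(\ga_0|\ga_f)\qquad\text{for all }t\in\R,$$
and $\ga-\ga_f\in L^\infty(\R;\CX^1)\cap C(\R;\CX^\alpha)$ for every $\alpha<1$.
\end{theorem}

\begin{remark}
$(i)$ The main theorem of \cite{HH} is the case $d=3$ under the extra hypothesis $\langle\xi\rangle^{\frac32+\ep}f(|\xi|^2)\in L^2$, which we do not need. The case $d=2$ was left open there.

$(ii)$ Since $\CD\ge0$, conservation of $\CF_f$ implies the entropy bound in Definition \ref{def:sol}. The paper \cite{HH} works with a Duhamel form of \eqref{NLH}, and our existence and uniqueness statements hold for that form too (Remark \ref{rem:duhamel}).

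$(iii)$ Uniqueness requires no auxiliary space-time norm. The local theory of \cite{HH} is set in a space where $\rho_{\ga-\ga_f}\in L^2_t\dot H^{1+\ep}_x$. That bound is not part of the theorem, and we neither use nor reprove it.
\end{remark}

\subsection{Ideas of the proof}

The proof in \cite{HH} slices $\ga-\ga_f$ into perturbations of Fermi seas and applies the Lieb--Thirring inequality of \cite{FLLS} to each slice. It then develops Strichartz estimates for densities under perturbed flows and solves a fixed point problem for the density. The conservation law is obtained by regularizing $w$, $S$ and $\ga_0$ together, which requires a separate well-posedness theory in the trace class. We replace all of this by three observations.

First, the entropy controls a Hilbert norm which in turn controls the density:
\begin{equation}\label{key}
\|\rho_{\ga-\ga_f}\|_{L^2}\ls\|\La(\ga-\ga_f)\La\|_{\FS^2}\ls\CH(\ga|\ga_f)^{1/2}+\CH(\ga|\ga_f).
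\end{equation}
Klein's inequality \cite[Theorem 3]{LS14a} gives only one of the two factors $\La$. We gain the other from the positivity of $\ga$, by estimating the matrix of $\ga-\ga_f$ one column at a time. For the von Neumann entropy relative to a bosonic quasi-free state, an inequality of the same shape is due to Lewin, Nam and Rougerie \cite[Section 6]{LNR}. Two-sided bounds for the high-frequency part of a perturbed Fermi sea appear in \cite{CHP,HH}.

Second, the relative entropy is \emph{defined} through finite-dimensional compressions, and we compress the equation in the same way. The one point to notice is that the compressed kinetic energy should be $S'(P_n\ga_fP_n)$ rather than $P_n(-\Delta)P_n$. The resulting matrix ODE conserves the compressed free energy exactly. By \eqref{key}, its solutions have a weak limit which is a global solution.

Third, a solution can be written as $\ga=\sum_j|u_j\rangle\langle u_j|$, where $(u_j)_j$ solves an $\ell^2$-valued cubic Schr\"odinger equation. This is the point of view of de Suzzoni \cite{dS}. By \eqref{key}, the modulus $|(u_j)_j|=\rho_\ga^{1/2}$ lies in $L^\infty+L^4$, and this suffices for the classical uniqueness argument of Kato \cite{Kato}.

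The overall scheme of compactness, uniqueness and time reversal is the familiar one for the nonlinear Schr\"odinger equation \cite{GV}, \cite[Chapter 3]{Caz}. Time reversal is also used to prove the conservation law in \cite{CHP,HH}.

No result of \cite{HH} is used below. We quote only L\"owner's characterization of operator monotone functions, the definition and monotonicity of $\CH$, the Kato--Seiler--Simon inequality, and the standard Strichartz theory of the linear Schr\"odinger equation.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects the facts about densities and linear flows. Section \ref{sec:klein} proves \eqref{key}, and Section \ref{sec:unique} proves uniqueness. In Section \ref{sec:gwp} we construct the solution and prove the conservation law.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm. A real measure with real Fourier transform is even, and convolution with $w$ is bounded on $L^2$. Thus $\CD$ is a bounded non-negative quadratic form on real $L^2$. In particular, it is continuous and weakly lower semi-continuous.

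\subsection{Operator spaces and densities}

We follow \cite[Lemma 1]{LS15}. Since $\langle\xi\rangle^{-1}\in L^4(\R^d)$ for $d\le3$, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} gives
\begin{equation}\label{KSS}
\|\chi\La^{-1}\|_{\FS^4}\ls\|\chi\|_{L^4},\qquad\text{hence}\qquad\|\La^{-1}V\La^{-1}\|_{\FS^2}\ls\|V\|_{L^2}.
\end{equation}
For $Q\in\CX^1$, the formula $\int V\rho_Q=\Tr\big((\La^{-1}V\La^{-1})(\La Q\La)\big)$, $V\in L^2$, therefore defines a function $\rho_Q\in L^2$. It depends linearly on $Q$, and
\begin{equation}\label{density}
\|\rho_Q\|_{L^2}\ls\|Q\|_{\CX^1}.
\end{equation}
This is the usual density. Indeed, if $\chi$ is the indicator function of a bounded set, then $\chi Q\chi=(\chi\La^{-1})(\La Q\La)(\La^{-1}\chi)$ is trace class by H\"older's inequality, and its trace is $\int\chi\rho_Q$. Also $\Tr(\chi\ga_f\chi)=\rho_f\int\chi$. Computing $\Tr\chi(\ga_f+Q)\chi$ in two ways, we find that
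\begin{equation}\label{orbitals}
\ga_f+Q=\sum_j|u_j\rangle\langle u_j|\ \text{ (weakly)}\quad\Longrightarrow\quad\sum_j|u_j|^2=\rho_f+\rho_Q\ \text{ a.e.}
\end{equation}

\subsection{Strichartz estimates}

Let $q=8/d>2$, so that $(q,4)$ is an admissible pair. Let $I\ni0$ be a compact interval. If $i\partial_tz+\Delta z=F_1+F_2$ and $z(0)=0$, then \cite[Theorem 2.3.3]{Caz}
\begin{equation}\label{strichartz}
\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^q(I;L^4)}\ls\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^{q'}(I;L^{4/3})}.
\end{equation}
The exponents are at least $2$ on the left and at most $2$ on the right. So, by Minkowski's inequality, \eqref{strichartz} also holds for $\ell^2$-valued functions.

We also use the linear propagator \cite{Yajima}. For real $V\in L^\infty(I;L^2)$, there are unitary operators $U_V(t)$, $t\in I$, such that $u(t)=U_V(t)u_0$ is the unique solution in $C(I;L^2)\cap L^q(I;L^4)$ of
$$i\partial_tu=(-\Delta+V)u,\qquad u(0)=u_0\in L^2.$$

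\section{A two-sided Klein inequality}\label{sec:klein}

In this section, all constants depend only on $S$ and $d$.

\subsection{The relative entropy}\label{sec:general}

For Hermitian matrices $0\le A\le1$ and $0<B<1$, set
$$\CH(A|B)=\Tr\big(S(B)+S'(B)(A-B)-S(A)\big).$$
This is continuous in $A$. We need two facts from \cite[Theorems 1 and 2]{LS14a}. In both, a compression $PAP$ is regarded as an operator on the range of $P$.
\begin{itemize}
\item[(H1)] $\CH(PAP|PBP)\le\CH(A|B)$ for every orthogonal projection $P$.
\item[(H2)] If $0\le\ga\le1$ and $P_n\uparrow1$ are finite-rank orthogonal projections on $L^2(\R^d)$, then $\CH(P_n\ga P_n|P_n\ga_fP_n)$ increases to a limit which does not depend on $(P_n)$. This limit is, by definition, $\CH(\ga|\ga_f)$.
\end{itemize}
Since $S$ is concave, $yS'(y)\le S(y)-S(0)$. Therefore
\begin{equation}\label{K}
\sup_{0<y<1}y\big(1+S'(y)\big)<\infty,\qquad\text{and in particular}\qquad\|\La\ga_f\La\|<\infty.
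\end{equation}

\subsection{The inequality for matrices}

We begin with numbers. Write $\eta(x,y)=S(y)+S'(y)(x-y)-S(x)$.

\begin{lemma}\label{lem:scalar}
Let $x\in[0,1]$ and $y\in(0,1)$, and suppose that $\ell:=1+S'(y)\ge1$. Then
$$\eta(x,y)\gtrsim\frac{\ell\,(x-y)^2}{x+\ell^{-1}}.$$
\end{lemma}

\begin{proof}
By L\"owner's theorem \cite[Section V.3]{Bhatia}, the function $-S'$ is $C^1$ and its matrices of divided differences are non-negative. For $2\times2$ matrices this gives
$$S''(s)S''(s')\ge\Big(\frac{S'(s)-S'(s')}{s-s'}\Big)^2,\qquad s\ne s'.$$
As $S'$ is not constant, $S''$ never vanishes. We claim that
\begin{equation}\label{riccati}
|S''|\gtrsim(1+|S'|)^2\qquad\text{on }(0,1).
\end{equation}
On $[\frac14,\frac34]$ this holds by compactness. Outside this interval we have $|S'(s)-S'(\frac12)|\gtrsim1+|S'(s)|$, since $S'$ is strictly monotone, and it suffices to take $s'=\frac12$ above.

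Let $m=(x+y)/2$. Because $S'$ is monotone,
$$\eta(x,y)=\int_y^x\big(S'(y)-S'(s)\big)\,ds\ge\frac{|x-y|}{2}\,|S'(y)-S'(m)|.$$
Either $|S'(y)-S'(m)|\ge\ell/2$, or $1+S'\ge\ell/2$ between $y$ and $m$. In the second case, \eqref{riccati} gives $|S'(y)-S'(m)|\gtrsim\ell^2|x-y|$. So, with $\tau=\ell|x-y|$,
$$\eta(x,y)\gtrsim\min(\tau,\tau^2)\ge\frac{\tau^2}{1+\tau}.$$
Finally, $1+\tau\le1+\ell x+\ell y\ls1+\ell x$ by \eqref{K}.
\end{proof}

\begin{proposition}[Two-sided Klein inequality]\label{prop:klein}
Let $0\le A\le1$ and $0<B<1$ be Hermitian matrices of any size, with $L:=1+S'(B)\ge1$. Then
$$\|L^{1/2}(A-B)L^{1/2}\|_{\FS^2}\ls\CH(A|B)^{1/2}+\CH(A|B).$$
\end{proposition}

\begin{proof}
Put $Q=A-B$ and $N=\|L^{1/2}QL^{1/2}\|_{\FS^2}$. Choose an orthonormal basis with $Be_j=b_je_j$ and $Le_j=\ell_je_j$, ordered so that $\ell_1\le\ell_2\le\cdots$. Let
$$v_j=(A+\ell_j^{-1})^{-1/2}Qe_j=(A+\ell_j^{-1})^{-1/2}(A-b_j)e_j.$$
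Lemma \ref{lem:scalar} and the functional calculus of $A$ give
\begin{equation}\label{columns}
\sum_j\ell_j\|v_j\|^2\ls\sum_j\langle e_j,\eta(A,b_j)e_j\rangle=\CH(A|B).
\end{equation}
Let $\Pi_j$ be the projection onto the span of $e_1,\dots,e_j$, and let $T_j=\Pi_jL^{1/2}(A+\ell_j^{-1})^{1/2}$. Since $Q$ is Hermitian, it is enough to count the entries on one side of the diagonal:
$$N^2\le2\sum_j\sum_{k\le j}\ell_j\ell_k|\langle e_k,Qe_j\rangle|^2=2\sum_j\ell_j\|T_jv_j\|^2.$$
Now $\Pi_jL\Pi_j\le\ell_j$, and $\|LB\|\ls1$ by \eqref{K}. Hence
$$\|T_j\|^2=\big\|\Pi_jL^{1/2}(B+Q+\ell_j^{-1})L^{1/2}\Pi_j\big\|\le\|LB\|+N+1\ls1+N.$$
Together with \eqref{columns}, this gives $N^2\ls(1+N)\CH(A|B)$, and the claim follows.
\end{proof}

\subsection{Discretization of the steady state}

Divide $[-n,n)^d$ into dyadic cubes $C$ of side $2^{-n}$. Let $e_C\in L^2(\R^d)$ be the unit vector whose Fourier transform is a positive multiple of the indicator function of $C$. Let $E_n$ be the span of these vectors, and let $P_n$ be the orthogonal projection onto $E_n$. In Fourier variables, $P_n$ averages over each cube. The spaces $E_n$ increase, and their union $E$ is dense in every $H^s$. Operators on $E_n$ are extended by zero to $L^2$.

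On $E_n$ we define
$$B_n=P_n\ga_fP_n,\qquad h_n=S'(B_n).$$
We have $B_ne_C=b_Ce_C$, where $b_C\in(0,1)$ is the mean of $f(|\xi|^2)$ over $C$. By the mean value theorem, $b_C=f(|\xi_C|^2)$ for some $\xi_C\in\overline C$. Thus $h_ne_C=|\xi_C|^2e_C$. It follows that $h_n\ge0$ and
\begin{equation}\label{hn}
h_n\phi\to-\Delta\phi\quad\text{in }L^2\text{ for every }\phi\in E.
\end{equation}
The weight $\langle\xi\rangle$ varies by a bounded factor on each cube, so that
\begin{equation}\label{Pn}
\|\La(1+h_n)^{-1/2}P_n\|+\|\La P_n\La^{-1}\|\ls1.
\end{equation}
In particular, Proposition \ref{prop:klein} yields, uniformly in $n$,
\begin{equation}\label{kleinn}
\|A-B_n\|_{\CX^1}\ls\CH(A|B_n)^{1/2}+\CH(A|B_n)\qquad\text{for }0\le A\le1\text{ on }E_n.
\end{equation}

\begin{corollary}\label{cor:klein}
If $\ga=\ga_f+Q\in\CK_f$, then $\|Q\|_{\CX^1}\ls\CH(\ga|\ga_f)^{1/2}+\CH(\ga|\ga_f)$, and $P_nQP_n\to Q$ in $\CX^1$.
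\end{corollary}

\begin{proof}
By \eqref{kleinn} and (H2), the operators $P_nQP_n$ obey the stated bound. They converge strongly to $Q$, so $Q$ obeys it too. Next, $J_n=\La P_n\La^{-1}$ is uniformly bounded, and it is eventually the identity on each vector of the dense set $\La E$. Hence $J_n\to1$ strongly, and $J_n(\La Q\La)J_n^*\to\La Q\La$ in $\FS^2$.
\end{proof}

With \eqref{density}, this proves \eqref{key}.

\section{Uniqueness for the NLH}\label{sec:unique}

Let $\ga=\ga_f+Q$ be a solution on a compact interval $I\ni0$. By Corollary \ref{cor:klein}, $Q(t)$ is bounded in $\CX^1$. It is weakly continuous there, because its matrix elements between $H^2$ functions are continuous. By \eqref{density} and \eqref{K},
\begin{equation}\label{bounds}
V=w*\rho_Q\in L^\infty(I;L^2),\qquad\sup_{t\in I}\|\La\ga(t)\La\|<\infty.
\end{equation}
We first check that $\ga$ is transported by its own propagator.

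\begin{lemma}\label{lem:conj}
For all $t\in I$, we have
\begin{equation}\label{conj}
\ga(t)=U_V(t)\ga(0)U_V(t)^*,\qquad V=w*\rho_Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0\in L^2$, $u(t)=U_V(t)u_0$ and $u_\ep=e^{\ep\Delta}u$. Since $Vu\in L^q(I;L^{4/3})$, we have $u_\ep\in W^{1,1}(I;H^2)$ and
$$i\partial_tu_\ep=(-\Delta+V)u_\ep+r_\ep,\qquad r_\ep=e^{\ep\Delta}(Vu)-Ve^{\ep\Delta}u.$$
By dominated convergence, $r_\ep\to0$ in $L^1(I;L^{4/3})$ as $\ep\to0$. By \eqref{weak} and $H^2\subset L^\infty$, the operators $\ga(t)$ form a Lipschitz family of bounded forms on $H^2$. So the product rule applies, and gives
$$\frac{d}{dt}\langle u_\ep,\ga u_\ep\rangle=-2\im\langle r_\ep,\ga u_\ep\rangle.$$
By \eqref{bounds}, $\ga u_\ep$ is bounded in $L^\infty(I;H^1)\subset L^\infty(I;L^4)$. Integrating and letting $\ep\to0$, we obtain $\langle u(t),\ga(t)u(t)\rangle=\langle u_0,\ga(0)u_0\rangle$. Since $u_0$ is arbitrary and $U_V(t)$ is unitary, this is \eqref{conj}.
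\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\ga_0\in\CK_f$. There is at most one bounded and weakly continuous map $Q:I\to\CX^1$ such that $\ga=\ga_f+Q$ satisfies \eqref{conj} and $\ga(0)=\ga_0$. In particular, two solutions with the same initial datum coincide.
\end{proposition}

\begin{proof}
Let $Q$ and $\tilde Q$ be two such maps, with potentials $V$ and $\tilde V$. We treat positive times; negative times are the same. Fix an orthonormal basis $(\phi_j)$ of $L^2$ and set
$$u=\big(U_V(t)\ga_0^{1/2}\phi_j\big)_j,\qquad\tilde u=\big(U_{\tilde V}(t)\ga_0^{1/2}\phi_j\big)_j.$$
Below, $|\cdot|$ is the $\ell^2$ norm in $j$. By \eqref{conj}, $\ga=\sum_j|u_j\rangle\langle u_j|$, so \eqref{orbitals} gives $|u|^2=\rho_f+\rho_Q$. Likewise $|\tilde u|^2=\rho_f+\rho_{\tilde Q}$. Hence
$$|u|+|\tilde u|\ls1+a,\qquad a:=|\rho_Q|^{1/2}+|\rho_{\tilde Q}|^{1/2}\in L^\infty(I;L^4).$$
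In this proof, constants may depend on $\rho_f$, $w$ and $\|a\|_{L^\infty(I;L^4)}$.

Let $z=u-\tilde u$ and $W=V-\tilde V$. Then $z(0)=0$ and
$$i\partial_tz+\Delta z=F,\qquad F=Vu-\tilde V\tilde u=Vz+W\tilde u.$$
The first expression for $F$ gives $|F|\ls(|V|+|\tilde V|)(1+a)\in L^\infty_tL^2_x+L^\infty_tL^{4/3}_x$. By \eqref{strichartz}, the quantity
$$Z_T=\|z\|_{L^\infty([0,T];L^2)}+\|z\|_{L^q([0,T];L^4)}$$
is therefore finite whenever $[0,T]\subset I$. Next, $|\rho_Q-\rho_{\tilde Q}|=\big||u|^2-|\tilde u|^2\big|\ls(1+a)|z|$, and so
$$\|W(t)\|_{L^2}\ls\|z(t)\|_{L^2}+\|z(t)\|_{L^4}.$$
The second expression for $F$ gives $|F|\ls|W|+(a|W|+|V||z|)$. We place the first term in $L^1_tL^2_x$ and the bracket in $L^{q'}_tL^{4/3}_x$. For $T\le1$, \eqref{strichartz} and H\"older's inequality on $[0,T]$ yield
$$Z_T\ls\|W\|_{L^{q'}_tL^2_x}+\|z\|_{L^{q'}_tL^4_x}\ls T^{1-\frac d4}Z_T.$$
Thus $z=0$ on $[0,T]$ for a small $T$ depending only on the constants. Repeating the estimate on consecutive intervals of this length, we get $z=0$ on $I$, and hence $Q=\tilde Q$.
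\end{proof}

\begin{remark}[The Duhamel formulation]\label{rem:duhamel}
The computation in Lemma \ref{lem:conj}, with $\ga_f$ in place of $\ga$, gives $\frac{d}{dt}\langle u,\ga_fu\rangle=\langle u,i[V,\ga_f]u\rangle$. Here $V\ga_f$ is Hilbert--Schmidt, since $f(|\xi|^2)\in L^2$. Writing $U(t,s)=U_V(t)U_V(s)^*$, we see that \eqref{conj} is equivalent to
$$Q(t)=U(t,0)Q(0)U(t,0)^*-i\int_0^tU(t,s)[V(s),\ga_f]U(t,s)^*\,ds,$$
which is the equation solved in \cite{HH}. So our solutions solve that equation, and Proposition \ref{prop:unique} gives uniqueness for it among maps with locally bounded entropy.
\end{remark}

\section{Global well-posedness: proof of the main theorem}\label{sec:gwp}

Fix $\ga_0\in\CK_f$. In this section, constants may depend on $\ga_0$, $S$ and $w$, but not on $n$ or $t$.

\subsection{The Galerkin equation}

Consider the following ODE for Hermitian operators $\ga_n=B_n+Q_n$ on $E_n$:
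\begin{equation}\label{galerkin}
i\partial_t\ga_n=[K_n,\ga_n],\qquad\ga_n(0)=P_n\ga_0P_n,
\end{equation}
where $K_n=h_n+P_nV_nP_n$ and $V_n=w*\rho_{Q_n}$. The right side is polynomial in $\ga_n$, and the flow conjugates $\ga_n$ by unitary matrices. So the solution is global, $0\le\ga_n(t)\le1$, and $\Tr S(\ga_n(t))$ is constant. Put
$$F_n=\CH(\ga_n|B_n)+\CD(\rho_{Q_n}).$$
Because $h_n=S'(B_n)$, the entropy $\CH(\ga_n|B_n)$ equals $\Tr(h_n\ga_n)$ plus a constant. Hence
$$\frac{d}{dt}F_n=\Tr(K_n\partial_t\ga_n)=-i\Tr\big(K_n[K_n,\ga_n]\big)=0.$$
Evaluating at $t=0$ and using (H2), Corollary \ref{cor:klein} and \eqref{density}, we obtain
\begin{equation}\label{Fn}
\lim_{n\to\infty}F_n=\CF_f(\ga_0|\ga_f).
\end{equation}
Since $\CD\ge0$, the entropies $\CH(\ga_n(t)|B_n)$ are uniformly bounded. By \eqref{kleinn} and \eqref{density},
\begin{equation}\label{apriori}
\|Q_n(t)\|_{\CX^1}+\|V_n(t)\|_{L^2}\ls1.
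\end{equation}

\subsection{Passage to the limit}

Let $\phi\in E_m$ and $n\ge m$. Since $\ga_n\phi\in E_n$, the equation \eqref{galerkin} gives
\begin{equation}\label{weakn}
\langle\phi,\ga_n(t)\phi\rangle-\langle\phi,\ga_0\phi\rangle=2\im\int_0^t\big\langle(h_n+V_n)\phi,\ga_n\phi\big\rangle\,ds.
\end{equation}
As $\phi\in L^\infty$, the integrand is bounded uniformly in $n$ and $s$, by \eqref{hn} and \eqref{apriori}. So, for each $m$, the matrices $P_m\ga_n(t)P_m$ are equi-Lipschitz in $t$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a subsequence along which they converge for all $m$ and $t$. Then $\ga_n(t)$ converges in the weak operator topology to some $\ga(t)=\ga_f+Q(t)$, with $0\le\ga(t)\le1$ and $\ga(0)=\ga_0$. By \eqref{apriori} and \eqref{density}, for every $t$,
$$Q_n(t)\rightharpoonup Q(t)\ \text{ in }\CX^1,\qquad\rho_{Q_n(t)}\rightharpoonup\rho_{Q(t)}\ \text{ and }\ V_n(t)\rightharpoonup V(t):=w*\rho_{Q(t)}\ \text{ in }L^2.$$

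\smallskip\noindent\textbf{(Step 1. The free energy inequality)} For $m\le n$ we have $P_mB_nP_m=B_m$. So (H1) gives
$$\CH(P_m\ga_n(t)P_m|B_m)+\CD(\rho_{Q_n(t)})\le F_n.$$
Let $n\to\infty$, using the weak lower semi-continuity of $\CD$ and \eqref{Fn}. Then let $m\to\infty$, using (H2). We find that $\ga(t)\in\CK_f$ and
\begin{equation}\label{ineq}
\CH(\ga(t)|\ga_f)\le\CF_f(\ga(t)|\ga_f)\le\CF_f(\ga_0|\ga_f)\qquad\text{for all }t\in\R.
\end{equation}

\smallskip\noindent\textbf{(Step 2. The equation)} Fix $\phi\in E$ and a time $s$. For large $n$, the vectors $\ga_n\phi=P_n\ga_f\phi+Q_n\phi$ are bounded in $H^1$, by \eqref{Pn} and \eqref{apriori}. Thus $\ga_n\phi\rightharpoonup\ga\phi$ in $H^1$. The operator $\overline\phi\La^{-1}$ is compact by \eqref{KSS}, so $\overline\phi\,(\ga_n\phi)\to\overline\phi\,(\ga\phi)$ strongly in $L^2$. Consequently,
$$\langle V_n\phi,\ga_n\phi\rangle=\int V_n\,\overline\phi\,(\ga_n\phi)\,dx\to\langle V\phi,\ga\phi\rangle.$$
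Also $\langle h_n\phi,\ga_n\phi\rangle\to\langle-\Delta\phi,\ga\phi\rangle$ by \eqref{hn}. By bounded convergence in \eqref{weakn}, the integrated form of \eqref{weak} holds for $\phi\in E$. Both of its sides are continuous in $\phi\in H^2$, so it holds for all $\phi\in H^2$. Hence $\ga$ is a global solution. It is unique by Proposition \ref{prop:unique}.

\subsection{The conservation law and continuity in time}

Fix $t_0\in\R$, and apply the above construction to the datum $\ga(t_0)\in\CK_f$. By uniqueness, the resulting solution is $t\mapsto\ga(t_0+t)$. The inequality \eqref{ineq} for this solution, at $t=-t_0$, reads
$$\CF_f(\ga_0|\ga_f)\le\CF_f(\ga(t_0)|\ga_f).$$
Together with \eqref{ineq}, this proves that the free energy is conserved.

Finally, $Q$ is bounded in $\CX^1$ by \eqref{apriori}, and \eqref{weak} says that $i\partial_tQ=[-\Delta,Q]+[V,\ga]$ as forms on $H^2$. The first commutator is bounded in $\CX^{-1}$. So is the second, by \eqref{KSS}, \eqref{K} and the identity
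$$\La^{-1}V\ga\La^{-1}=(\La^{-1}V\La^{-1})(\La\ga\La)\La^{-2}.$$
Thus $Q$ is Lipschitz with values in $\CX^{-1}$. By interpolation, it is continuous with values in $\CX^\alpha$ for every $\alpha<1$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
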